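\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, vmargin=2cm, hmargin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{introremark}[introtheorem]{Remark}
\newtheorem{introquestion}[introtheorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\FF}{\mathcal{F}}
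\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dH}{\mathbf{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Span}{Span}

\title{The topology of the variety of group actions\\ on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchesne and Simon attach to a group $\Gamma$ the variety of its isometric actions on real hyperbolic spaces of all dimensions, up to exotic deformations. They cover its non-elementary part by compact subsets on which the projectivized length function is an embedding. We describe the topology of the whole space.

For every topological group, the length function is a homeomorphism from the space of non-elementary actions onto its image, and we invert it by a trace formula. For a finitely generated group, the non-elementary variety is a direct limit of compact metrizable spaces, and we characterize its convergent sequences.

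For non-abelian free groups and for fundamental groups of closed surfaces of Euler characteristic at most $-2$, we find the homeomorphism type of the non-elementary variety: it is the direct limit $Q^\infty$ of Hilbert cubes. It is therefore contractible and homogeneous, but the projectivized length function is an embedding on none of its non-empty open subsets.
\end{abstract}

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\Gamma$ be a topological group. A continuous isometric action $\rho$ of $\Gamma$ on a real hyperbolic space $\Hyp^\kappa$, of any dimension, and a point $o$ define a \emph{function of hyperbolic type} $F(\gamma)=\cosh\dH(o,\rho(\gamma)o)$. Its \emph{length function} $\ell_F(\gamma)=\lim\frac1n\log F(\gamma^n)$ records the translation lengths. These functions $F$ form a space $\FF(\Gamma)$ for pointwise convergence, and Monod and Py \cite{MP} proved that it is stable under the \emph{exotic deformations} $F\mapsto F^t$, $0<t\le1$.

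Call $F,F'$ \emph{comparable} if $\log(F/F')$ is bounded, and \emph{homothetic} if $F^t,F'^{t'}$ are comparable for some $t,t'\in(0,1]$. Duchesne and Simon \cite{DS} introduced the corresponding quotient spaces $\FF(\Gamma)\to\CC(\Gamma)\to\Proj\CC(\Gamma)$. The index $nn$ selects the \emph{non-neutral} classes, for which $\ell_F\neq0$. The index $ne$ selects the \emph{non-elementary} classes, whose actions fix no point of $\Hyp^\kappa\cup\partial\Hyp^\kappa$ and preserve no line.

Their main theorems \cite[\S6.1]{DS} state that the projectivized length function $\Proj\ell$ is continuous and injective on $\Proj\CC_{nn}(\Gamma)$ (see however Remark \ref{rem:focal}), and that for finitely generated $\Gamma$ the space $\Proj\CC(\Gamma)$ is compact, while $\Proj\CC_{nn}(\Gamma)$ and $\Proj\CC_{ne}(\Gamma)$ are filtering unions of compact metrizable subspaces embedded by $\Proj\ell$. The only neighbourhood of the class of the constant function is $\Proj\CC(\Gamma)$ itself, so compactness says nothing about these two open subspaces. We answer three questions about them.
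\begin{enumerate}[noitemsep]
\item Do lengths determine the topology, and not only the points?
\item How are the compact pieces assembled, and which sequences converge?
\item What is the variety, up to homeomorphism, for free groups and surface groups?
\end{enumerate}

\subsection*{Length functions as coordinates}
\addcontentsline{toc}{subsection}{Length functions as coordinates}

Let $\LL(\Gamma)\subset\R^\Gamma$ be the set of all length functions $\ell_F$, with the product topology, and let $\LL_{ne}(\Gamma)$ consist of those of non-elementary actions.

\begin{introtheorem}[length coordinates]\label{thm:A}
For every topological group $\Gamma$, the map $F\mapsto\ell_F$ induces a homeomorphism $\CC_{ne}(\Gamma)\to\LL_{ne}(\Gamma)$.

Suppose that $\Gamma$ is discrete and generated by a finite symmetric set $S\ni1$, and let $\mu_n$ be the $n$-th convolution power of the uniform probability on $S$. Then $\LL(\Gamma)$ is closed in $\R^\Gamma$ and locally compact, and $\FF(\Gamma)\to\LL(\Gamma)$ has a continuous section $h$ given by
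\begin{equation}\label{eq:inverse}
h(\ell)(\gamma)=\lim_{n\to\infty}\frac{\sum_w\mu_{2n}(w)\,e^{\ell(w\gamma)}}{\sum_w\mu_{2n}(w)\,e^{\ell(w)}}.
\end{equation}
\end{introtheorem}

Injectivity on $\CC_{ne}(\Gamma)$ is the marked length spectrum rigidity of \cite[\S4.4]{DS}, which extends Kim's theorem \cite{Kim} in finite dimension; see \cite{RS} for the complex case. The new points are the formula for the inverse and its continuity.

For $\Gamma,S$ as above, let $\Proj\LL(\Gamma)$ be the quotient of $\LL(\Gamma)\setminus\{0\}$ by proportionality, with the \emph{quotient} topology. Writing $|\cdot|$ for the word length, put
\[
N(\ell)=\sup_{\gamma\ne1}\frac{\ell(\gamma)}{|\gamma|^2},\qquad
\size[\ell]=\sup\{N(t\ell)\colon t>0,\ t\ell\in\LL(\Gamma)\}\in(0,\infty].
\]
The size measures how far a class can be dilated. It is a variant, independent of base points, of the critical exponent of \cite[\S5.1]{DS}.

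\begin{introtheorem}[direct limit topology]\label{thm:B}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}[noitemsep]
\item The space $\Proj\LL(\Gamma)$ is the largest Hausdorff quotient of $\Proj\CC_{nn}(\Gamma)$, and it contains $\Proj\CC_{ne}(\Gamma)$ as an open subspace.
\item The sets $X_n=\{\size\ge2^{-n}\}$ are compact metrizable, and $\Proj\LL(\Gamma)$ is their direct limit. The space $\Proj\CC_{ne}(\Gamma)$ is also the direct limit of a sequence of compact metrizable subspaces.
\item A closed subset of $\Proj\LL(\Gamma)$ is compact if and only if the size is bounded away from $0$ on it. A sequence converges to a point of $\Proj\LL(\Gamma)$ if and only if it converges to that point in $\Proj\R^\Gamma$ and its sizes are bounded away from $0$.
\end{enumerate}
\end{introtheorem}

\begin{introremark}[focal actions]\label{rem:focal}
The Hausdorff quotient is needed, and the statements of \cite{DS} about $\Proj\CC_{nn}$ must be amended accordingly. Let $\Gamma$ be generated by $z\mapsto z+1$ and $z\mapsto2z$, acting on the upper half-plane, and let $\chi(\gamma)$ be the logarithm of the multiplier of $\gamma$. The functions $F(\gamma)=\cosh\dH(i,\gamma i)$ and $F'=\cosh\chi$ have the same non-zero length function $|\chi|$. They are not homothetic, since on the translations $F$ is unbounded and $F'=1$. Moving the base point towards $\infty$ shows that $[F']$ lies in the closure of $[F]$. Thus $\Proj\ell$ need not be injective on $\Proj\CC_{nn}(\Gamma)$, and this space need not be Hausdorff. Non-elementary classes are not affected.
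\end{introremark}

\subsection*{The variety of free groups and surface groups}
\addcontentsline{toc}{subsection}{The variety of free groups and surface groups}

One might hope that $\Proj\ell$ embeds all of $\Proj\CC_{ne}(\Gamma)$, that is, that the condition on sizes in Theorem \ref{thm:B} is redundant. Our main result shows that this fails near every point for the most classical groups. Let $Q=[0,1]^\N$, and let $Q^\infty$ be the direct limit of the inclusions $Q^n=Q^n\times\{0\}\subset Q^{n+1}$.

\begin{introtheorem}[homeomorphism type]\label{thm:C}
Let $n\ge2$. Let $\Gamma$ be the free group $\Fr_n=\langle c_1,\dots,c_n\rangle$, or a group
\[
\langle c_1,\dots,c_n,a,b\mid [a,b]=x\rangle\qquad\text{with }x\in\Fr_n\setminus\{1\}.
\]
Then $\Proj\CC_{ne}(\Gamma)$ and $\Proj\LL(\Gamma)$ are both homeomorphic to $Q^\infty$.
\end{introtheorem}

The second family contains the fundamental groups of all closed surfaces of Euler characteristic at most $-2$, orientable or not. The answer depends neither on the rank nor on the genus.

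\begin{introcorollary}[connectedness and failure of metrizability]\label{cor:D}
For $\Gamma$ as in Theorem \ref{thm:C}:
\begin{enumerate}[noitemsep]
\item The space $\Proj\CC_{ne}(\Gamma)$ is contractible and homogeneous, and $\CC_{ne}(\Gamma)$ is weakly contractible.
\item No point of $\Proj\CC_{ne}(\Gamma)$ has a compact neighbourhood or a countable basis of neighbourhoods, and $\Proj\ell$ is an embedding on no non-empty open subset.
\end{enumerate}
For every finitely generated group surjecting onto $\Fr_2$, the space $\Proj\CC_{ne}$ contains a closed copy of $Q^\infty$, so it is neither compact nor metrizable.
\end{introcorollary}

The introduction of \cite{DS} asks for which groups $\Proj\CC_{ne}(\Gamma)$ is connected, with special attention to surface groups. Corollary \ref{cor:D} settles these cases. For surface groups, infinite-dimensional families of deformations had been obtained by bending \cite{Xu}, \cite[\S6.4]{DS}.

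\begin{proof}[Ideas in the proof of Theorem \ref{thm:C}]
By a criterion of Sakai \cite{Sakai}, we must extend embeddings of compact sets. Theorem \ref{thm:A} lifts them to families of actions. For a free group, splitting each generator into a translation and a rotation turns an action into a kernel of positive type, and such kernels extend by convexity. We then write the parameter of the family into the eigenvalues of one generator, which makes the extension injective. If there is a relation, it now holds only approximately. We restore it by changing $a$ and $b$ in additional dimensions, using two flows on a tree which cross at a single vertex.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection*{Relations to other works and a question}
\addcontentsline{toc}{subsection}{Relations to other works and a question}

\begin{introremark}[origin of the methods]
The section $h$ selects a harmonic base point, as in the theory of equivariant harmonic maps \cite{KS}. The bound on displacements in Proposition \ref{prop:trace}(i) is a form of the Bochi-type inequality of Breuillard and Fujiwara \cite[Theorem 1.4]{BF}. For unitary representations, correcting relations on a larger space is known as very flexible stability; Fournier-Facio and Willett \cite{FW} deduce it from lifting properties of $C^*$-algebras. We need an indefinite form and continuous dependence on parameters, so we use instead an iteration which reduces the defect, in the spirit of \cite{DGLT}.
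\end{introremark}

\begin{introquestion}[remaining cases]
Among compact surfaces of negative Euler characteristic, Theorem \ref{thm:C} misses only the connected sum of three projective planes. Does its conclusion hold for that surface? Does it hold for closed hyperbolic $3$-manifolds?
\end{introquestion}

\subsection*{Conventions and notations}

Hilbert spaces are real, but spectra and eigenvalues refer to complexifications. We write $[a,b]=aba^{-1}b^{-1}$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Finitely generated groups are discrete.

\section{Background on actions in the Minkowski model}

\subsection{Isometries as operators}\label{sec:model}

Let $V=\R o\oplus H$ be a Hilbert space, with $|o|=1$. Let $J$ be $-1$ on $\R o$ and $1$ on $H$, and put $(u\mid v)=\langle Ju,v\rangle$ and $T^\sharp=JT^*J$. The \emph{cone} is $\{t(o+u)\colon t>0,\ u\in H,\ |u|\le1\}$; its vectors are \emph{null} if $|u|=1$ and \emph{timelike} otherwise. Two vectors of the cone satisfy $(v\mid v')\le0$, with equality exactly when they are null and proportional.

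The hyperbolic space consists of the $v$ in the cone with $(v\mid v)=-1$, with $\cosh\dH(v,v')=-(v\mid v')$. Its boundary is the set of null rays. Its isometry group is the group $G(V)$ of linear automorphisms preserving the form and the cone; they satisfy $g^{-1}=g^\sharp$. Any point may serve as $o$. For another Hilbert space $K$, we give $V\oplus K$ the form defined by $J\oplus1$.

For $v\in H$, let $\beta(v)\in G(V)$ be the exponential of $u\mapsto\langle u,o\rangle v+\langle u,v\rangle o$. It is self-adjoint, has eigenvalues $e^{\pm|v|}$ on $\Span(o,v)$, and is the identity on the orthogonal complement. Every $g\in G(V)$ is uniquely $\beta(v)k$ with $k\in\Orth(H)$, and $|v|=\dH(o,go)$. Hence
\[
\|g\|=\|g^{-1}\|=e^{\dH(o,go)}\le2\cosh\dH(o,go),\qquad\|g-k\|\le\|g\|-1,
\]
and there is an operator $R(g)$ of rank at most one with
\begin{equation}\label{eq:rankone}
\|R(g)\|\le\|g\|,\qquad\|g-R(g)\|\le1.
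\end{equation}

By Gelfand's formula, the spectral radius of $g$ is $e^{\ell(g)}$, where $\ell(g)$ is the translation length. It is an eigenvalue, by the classification of isometries \cite[Proposition 4.4]{MP}. If $\ell(g)=0$, then $g$ fixes a vector of the cone. If $\ell(g)>0$, then $g$ is \emph{loxodromic}: there are null vectors with $g\xi^\pm=e^{\pm\ell(g)}\xi^\pm$, and $g$ acts orthogonally on their complement for $(\cdot\mid\cdot)$, which is positive definite.

\subsection{Functions of hyperbolic type}

We use the following known facts.
\begin{itemize}[noitemsep]
\item Every $F\in\FF(\Gamma)$ comes from a continuous representation $\Gamma\to G(V)$ in which the orbit of $o$ is total. This \emph{cyclic representation} is unique up to isometry \cite[Theorem 3.4, Corollary 3.5]{MP}. For discrete $\Gamma$, the set $\FF(\Gamma)$ is closed in $\R^\Gamma$ \cite[\S3]{MP}.
\item For $0\le t\le1$ we have $F^t\in\FF(\Gamma)$ \cite[Theorem 3.10]{MP}. Thus $t\LL(\Gamma)\subset\LL(\Gamma)$.
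\item The map $F\mapsto\ell_F$ is continuous; see \cite[\S3.3]{DS}, which relies on \cite{OR}.
\end{itemize}
Changing the base point of an action gives a comparable function, and comparable functions have the same length function.

\begin{lemma}[non-elementarity from lengths]\label{lem:ne}
An action of $\Gamma$ is non-elementary if and only if $\ell([\gamma_1^2,\gamma_2^2])>0$ for some $\gamma_1,\gamma_2\in\Gamma$. In particular $\LL_{ne}(\Gamma)$ is open in $\LL(\Gamma)$.
\end{lemma}

\begin{proof}
If the action is elementary, a subgroup of index at most two preserves a ray of the cone. Commutators of squares then fix a vector of the cone, so they are not loxodromic. A non-elementary group contains a Schottky subgroup of rank two, all of whose non-trivial elements are loxodromic \cite[Chapters 6 and 10]{DSU}.
\end{proof}

\section{From length functions to actions}

Let $S\ni1$ be a finite symmetric subset of $\Gamma$, generating a subgroup $\Gamma_S$, and let $\mu$ be the uniform probability on $S$. To a representation $\rho\colon\Gamma\to G(V)$ we attach the operator $T=\sum_s\mu(s)\rho(s)$. It preserves the cone and satisfies $T^\sharp=T$.

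\subsection{Harmonic points}

\begin{definition}[harmonic]
A point of the hyperbolic space is \emph{harmonic} if it is an eigenvector of $T$. When $S$ generates $\Gamma$, a function $F\in\FF(\Gamma)$ is \emph{harmonic} if $o$ is harmonic in its cyclic representation. Equivalently, $\sum_s\mu(s)F(\gamma s)=\lambda_FF(\gamma)$ for all $\gamma$, where $\lambda_F=\sum_s\mu(s)F(s)$. Harmonic functions form a closed subset $\mathcal H\subset\FF(\Gamma)$.
\end{definition}

\begin{lemma}[existence]\label{lem:exist}
The operator $T$ has an eigenvector in the cone. If $\xi$ is a null eigenvector, then $\Gamma_S$ preserves its ray.

If $S$ generates $\Gamma$, then every $F\in\FF(\Gamma)$ is a limit of functions comparable to it, or else is itself replaced in the limit by a harmonic function, in the following precise sense: there is $F'\in\mathcal H$ in the closure of the comparability class of $F$, and $\ell_{F'}=\ell_F$.
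\end{lemma}

\begin{proof}
We use Krein's classical argument. The rays of the cone are parametrized by the closed unit ball of $H$, on which $T$ induces a weakly continuous map. The Schauder--Tychonoff theorem gives a fixed point. If $\xi$ is a null eigenvector, then $\sum\mu(s)(\rho(s)\xi\mid\xi)=0$. All the terms are non-positive, so they vanish and each $\rho(s)\xi$ is proportional to $\xi$.

Now take the cyclic representation of $F$. If the eigenvector is timelike, use it as base point. Otherwise it is a null vector $\xi=o+u$, and $\rho(\gamma)\xi=e^{\chi(\gamma)}\xi$ for a homomorphism $\chi\colon\Gamma\to\R$. The base points $e^{-r}o+\sinh(r)\xi$ give the functions $e^{-2r}F+(1-e^{-2r})\cosh\chi$. As $r\to\infty$ they converge to $F'=\cosh\chi$, which is harmonic because $\mu$ is symmetric. Continuity of lengths gives $\ell_{F'}=\ell_F$.
\end{proof}

\subsection{A trace formula}

An element of $G(V)$ has no trace in infinite dimension, but $e^{\ell(g)}$ is a good substitute.

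\begin{lemma}[approximate trace]\label{lem:approx}
Let $g\in G(V)$, and let $R$ have rank at most one, with $\|g-R\|\le c\le M$ and $\|R\|\le M$. Then $|e^{\ell(g)}-\Tr R|\le6\sqrt{cM}$.
\end{lemma}

\begin{proof}
Put $\tau=\Tr R$, $r=e^{\ell(g)}$, $m=\sqrt{cM}$, and $g_t=R+t(g-R)$ for $t\in[0,1]$. Since $R^2=\tau R$ and $|\tau|\le M$, we have $\|g_t^2-\tau g_t\|\le3cM+c^2\le4m^2$. So every spectral value $\zeta$ of $g_t$ satisfies $|\zeta|\,|\zeta-\tau|\le4m^2$. In particular $r\le2m$ or $|r-\tau|\le2m$, which proves the lemma if $|\tau|\le4m$.

If $|\tau|>4m$, the circle $|\zeta-\tau|=|\tau|/2$ meets the spectrum of no $g_t$. It surrounds the eigenvalue $\tau$ of $g_0$, so by continuity of Riesz projections it surrounds a spectral value of $g_1=g$. Hence $r\ge|\tau|/2>2m$, and $|r-\tau|\le2m$.
\end{proof}

\begin{proposition}[trace formula]\label{prop:trace}
Let $\rho\colon\Gamma\to G(V)$ have length function $\ell$, and suppose that $To=\lambda o$. Put $F(\gamma)=\langle\rho(\gamma)o,o\rangle=\cosh\dH(o,\rho(\gamma)o)$ and $Z_n(\gamma)=\sum_w\mu_{2n}(w)e^{\ell(w\gamma)}$. Then:
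\begin{enumerate}[label=(\roman*),noitemsep]
\item $Z_1(1)\ge(\lambda-1)^2-2\lambda-48\lambda^{3/2}$;
\item $F(\gamma)=\lim_nZ_n(\gamma)/Z_n(1)$ for all $\gamma\in\Gamma_S$, and for all $\gamma\in\Gamma$ if the action of $\Gamma_S$ is non-elementary.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit $\rho$ from the notation. Since $T^\sharp=T$ and $To=\lambda o$, the operator $T$ preserves $H$ and is self-adjoint. If $\lambda=1$, then $\Gamma_S$ fixes $o$ and there is nothing to prove. Assume $\lambda>1$.

\smallskip\noindent\emph{\underline{Step 1:} Comparing $Z_n$ with a trace.}
Let $R_n=\sum_w\mu_n(w)R(w)$, an operator of finite rank. We have $\sum_w\mu_n(w)\|w\|\le2\langle T^no,o\rangle=2\lambda^n$, so \eqref{eq:rankone} gives
\[
\|R_n-T^n\|\le1,\qquad\|R_n\|_1\le2\lambda^n.
\]
Apply Lemma \ref{lem:approx} to $g=ww'\gamma$ and $R=R(w)R(w')\gamma$, with $c=(\|w\|+\|w'\|)\|\gamma\|$ and $M=2\|w\|\|w'\|\|\gamma\|$. The error is at most $6\sqrt2\,\|\gamma\|\,(\|w\|\|w'\|^{1/2}+\|w\|^{1/2}\|w'\|)$. Averaging over $\mu_n\otimes\mu_n$ and using concavity of the square root,
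\begin{equation}\label{eq:Zn}
|Z_n(\gamma)-\Tr(R_n^2\gamma)|\le48\,\|\gamma\|\,\lambda^{3n/2}.
\end{equation}
Let $R_+$ and $R_-$ be the symmetric and skew parts of $R_1$. Then $\Tr(R_1^2)=\|R_+\|_2^2-\|R_-\|_2^2$, with $\|R_+\|_2\ge\lambda-1$ and $\|R_-\|_2^2\le\|R_-\|\,\|R_-\|_1\le2\lambda$. This proves (i).

\smallskip\noindent\emph{\underline{Step 2:} The spectrum of $T$.}
For a unit vector $u\in H$, we have
\[
\lambda-\langle Tu,u\rangle=-(T(o+u)\mid o+u)\ge0,\qquad
\lambda+\langle Tu,u\rangle=-(T(o+u)\mid o-u)\ge2\mu(1).
\]
So the spectrum of $T$ lies in $(-\lambda,\lambda]$. Its essential spectrum lies in $[-1,1]$, since $\|T-R_1\|\le1$. Hence $\lambda^{-n}T^n$ converges in norm to the orthogonal projection $\Pi$ onto $\ker(T-\lambda)$.

If this kernel contains a unit vector $u\in H$, then by Lemma \ref{lem:exist} the group $\Gamma_S$ preserves both rays through $o\pm u$, hence the plane $\Span(o,u)$. Two such planes would force $\Gamma_S$ to fix $o$. So there are two cases. Either $\Pi$ has rank one, and $\Tr(\Pi\gamma)=F(\gamma)$ for all $\gamma\in\Gamma$. Or $\Pi$ has rank two, $\Gamma_S$ translates along a line through $o$, and $\Tr(\Pi\gamma)=2F(\gamma)$ for all $\gamma\in\Gamma_S$.

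\smallskip\noindent\emph{\underline{Step 3:} Passing to the limit.}
Write $\lambda^{-n}R_n=\Pi+D_n$. Then $\|D_n\|\to0$ and $\|D_n\|_1\le4$, so $\|(\Pi+D_n)^2-\Pi\|_1\to0$. By \eqref{eq:Zn}, we get $\lambda^{-2n}Z_n(\gamma)\to\Tr(\Pi\gamma)$, which proves (ii).
\end{proof}

\subsection{Length coordinates}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $S$ generates $\Gamma$. The continuous map $\mathcal H\to\LL(\Gamma)$ is onto by Lemma \ref{lem:exist}. By Proposition \ref{prop:trace}(ii) it is injective, with inverse $h$ given by \eqref{eq:inverse}. The sets $\{F\in\mathcal H\colon\lambda_F\le C\}$ are compact, because
\begin{equation}\label{eq:triangle}
\cosh^{-1}F(\gamma)\le|\gamma|\max_{s\in S}\cosh^{-1}F(s).
\end{equation}
Thus $\mathcal H$ is locally compact. By Proposition \ref{prop:trace}(i), a bound for $\ell_F$ on $S^2$ gives a bound for $\lambda_F$. So $\mathcal H\to\R^\Gamma$ is proper, hence a closed embedding. This proves the second assertion.

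Now let $\Gamma$ be any topological group. Fix $\gamma_1,\gamma_2$, let $S=\{1,\gamma_1^{\pm1},\gamma_2^{\pm1}\}$, and let $\mathcal U$ be the set of $\ell\in\LL(\Gamma)$ with $\ell([\gamma_1^2,\gamma_2^2])>0$. Such open sets cover $\LL_{ne}(\Gamma)$. In an action with length function $\ell\in\mathcal U$, the group $\Gamma_S$ is non-elementary, so it has a harmonic point. By Proposition \ref{prop:trace}(ii), the function of hyperbolic type at such a point depends only on $\ell$; call it $h_S(\ell)$. It is comparable to every $F$ with $\ell_F=\ell$. Hence the fibres of $\FF_{ne}(\Gamma)\to\LL_{ne}(\Gamma)$ are the comparability classes. A continuous map with local continuous sections is a quotient map, so it remains to prove that $h_S$ is continuous.

The number $h_S(\ell)(\gamma)$ depends only on the restriction of $\ell$ to $\langle\gamma_1,\gamma_2,\gamma\rangle$. We may therefore assume that $\Gamma$ is finitely generated, and use a continuous section $h$ from the first part. Let $\ell_m\to\ell$ in $\mathcal U$, and let $(V_m,o_m,\rho_m)$ be the cyclic representation of $h(\ell_m)$. For each group element the norms of its images are bounded in $m$. So for any non-principal ultrafilter we can form the Hilbert ultraproduct $(V,o,\rho)$. Its function at $o$ is $h(\ell)$, and its length function is $\ell$.

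Let $y_m=o_m+u_m$, with $|u_m|<1$, be an eigenvector of $\sum_{s\in S}\mu(s)\rho_m(s)$. Then $y=(y_m)$ is an eigenvector of $T$ in the cone of $V$. It is timelike, since $\rho(\Gamma_S)$ is non-elementary. Therefore $h_S(\ell)(\gamma)=(\rho(\gamma)y\mid y)/(y\mid y)$, and this is the limit of $h_S(\ell_m)(\gamma)$ along the ultrafilter. As the ultrafilter is arbitrary, $h_S(\ell_m)\to h_S(\ell)$.
\end{proof}

\section{The variety as a direct limit}

The direct limit of an increasing sequence of compact metrizable spaces is their union, in which a set is closed when its intersection with each term is closed. Every compact subset lies in one of the terms.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\pi\colon\LL(\Gamma)\setminus\{0\}\to\Proj\LL(\Gamma)$ be the projection.

\smallskip\noindent\emph{\underline{Step 1:} The Hausdorff quotient.}
The space $\Proj\LL(\Gamma)$ is Hausdorff, because $[\ell]\mapsto\Proj\ell$ is a continuous injection into the projective space of $\R^\Gamma$. The map $\FF_{nn}(\Gamma)\to\LL(\Gamma)\setminus\{0\}$ has the continuous section $h$, so it is a quotient map. Hence so is $\Proj\CC_{nn}(\Gamma)\to\Proj\LL(\Gamma)$.

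Let $f$ be a continuous map from $\Proj\CC_{nn}(\Gamma)$ to a Hausdorff space. By Lemma \ref{lem:exist}, $f([F])=f([h(\ell_F)])$ depends only on $\ell_F$. Since $[F^t]=[F]$, it depends only on $\pi(\ell_F)$. So $f$ factors through $\Proj\LL(\Gamma)$.

If $F,F'$ are non-elementary and $\ell_F=t\ell_{F'}$ with $t\le1$, then $F$ and $F'^t$ are comparable by Theorem \ref{thm:A}. So the quotient map is injective on the saturated open set $\Proj\CC_{ne}(\Gamma)$, and identifies it with the open set $\pi(\LL_{ne}(\Gamma))$.

\smallskip\noindent\emph{\underline{Step 2:} The compact pieces.}
By \eqref{eq:triangle} applied to $h(\ell)$, the ratio $\ell(\gamma)/|\gamma|$ is bounded, uniformly in $\gamma$ and locally uniformly in $\ell$. Hence $N$ is a locally uniform limit of finite maxima, and is continuous on $\LL(\Gamma)$. It is proper, since $\ell\le4N(\ell)$ on $S^2$.

The set $L_n=\{\ell\in\LL(\Gamma)\colon N(\ell)=2^{-n}\}$ is thus compact metrizable, and $\pi$ is injective on it. Since $\LL(\Gamma)$ is closed and stable under multiplication by $[0,1]$, we have $\pi(L_n)=X_n$. So $\pi\colon L_n\to X_n$ is a homeomorphism.

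On the open set $\{N>2^{-n}\}$, the map $\pi$ factors continuously through $X_n$, by means of $\ell\mapsto2^{-n}\ell/N(\ell)$. These open sets cover $\LL(\Gamma)\setminus\{0\}$. Hence a set whose intersection with each $X_n$ is closed has a closed preimage under $\pi$, and $\Proj\LL(\Gamma)$ is the direct limit of the $X_n$.

Define $N'$ like $N$, with the supremum restricted to elements of the form $[\gamma_1^2,\gamma_2^2]$. It is continuous and homogeneous, and positive exactly on $\LL_{ne}(\Gamma)$. The same argument shows that $\Proj\CC_{ne}(\Gamma)$ is the direct limit of the compact sets $X_n\cap\{N'/N\ge2^{-n}\}$.

\smallskip\noindent\emph{\underline{Step 3:} Compact sets and sequences.}
Every compact set, in particular a convergent sequence together with its limit, lies in some $X_n$. On the compact space $X_n$, the continuous injection into the projective space of $\R^\Gamma$ is an embedding. This gives (3).
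\end{proof}

\section{Families of actions}

In this section $A$ is a compact metrizable space and Hilbert spaces are separable. A \emph{family} is a map $z\mapsto T_z$ from $A$ to the bounded operators between two fixed Hilbert spaces, such that $T_z$ and $T_z^*$ are strongly continuous in $z$. Its norm is $\sup_z\|T_z\|$. Families are stable under sums, products, adjoints, bounded direct sums and uniform limits. They are thus stable under exponentials, and under continuous functions of self-adjoint families. A family of representations in $G(V)$ yields a continuous map $A\to\FF(\Gamma)$, hence a continuous map $A\to\LL(\Gamma)$.

\subsection{Extending actions of free groups}

\begin{lemma}[extension by convexity]\label{lem:extend}
Let $\Fr$ be free on a finite set $S_0$, and let $B\subset A$ be closed. Let $z\mapsto F_z$ be a continuous map $B\to\FF(\Fr)$ with $F_z(s)\le\cosh\delta$ for $s\in S_0$. There is a family $\rho_z\colon\Fr\to G(V)$, $z\in A$, such that:
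\begin{enumerate}[label=(\roman*),noitemsep]
\item $\|\rho_z(s)\|\le e^\delta$ for $s\in S_0$;
\item for $z\in B$, $\rho_z$ is the sum of the cyclic representation of $F_z$ and a trivial one;
\item if $r\in\Fr$ satisfies $\rho_z(r)=1$ on $B$, then $\|\rho_z(r)-1\|\le2(e^{\delta|r|}-1)$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is empty, take the trivial representation. Otherwise, for $z\in B$ let $\R o\oplus H_z$ carry the cyclic representation of $F_z$, and write the image of $s\in S_0$ as $\beta(v_s)k(s)$. This defines a homomorphism $k\colon\Fr\to\Orth(H_z)$. The vectors $u_i=k(w)v_s$, indexed by $i=(w,s)\in\Fr\times S_0$, are total in $H_z$, since together with $o$ they span an invariant subspace. Put $K_z(i,j)=\langle u_i,u_j\rangle$.

The kernel $K_z$ depends continuously on $z$. Indeed, $v_s$ is a multiple of $s\cdot o-F_z(s)o$ with a continuous coefficient, and $k(s)=\beta(-v_s)s$. By induction on $|w|$, each $u_i$ is a finite combination of vectors $\gamma\cdot o$ with coefficients continuous in $z$. Moreover $\langle\gamma o,\gamma'o\rangle=2F_z(\gamma)F_z(\gamma')-F_z(\gamma^{-1}\gamma')$.

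By Dugundji's theorem \cite{Dug}, $z\mapsto K_z$ extends continuously to $A$ with values in the convex hull of its values on $B$. Each $K_z$ is an $\Fr$-invariant kernel of positive type. It defines a Hilbert space $H_z$, total vectors $u_i(z)$ and an orthogonal representation $k_z$, which is contained in a finite sum of representations $k_{z'}$ with $z'\in B$. The vectors $v_s(z)=u_{(1,s)}(z)$ have norm at most $\delta$.

We identify the spaces $H_z\oplus\ell^2$ with a fixed Hilbert space $H$ by the stabilization argument of Dixmier--Douady and Kasparov \cite{DD,Kas}. Let $(e_m)$ be the basis of $\ell^2$, and choose a sequence $i(m)$ taking every value infinitely often. The vectors $u_{i(m)}(z)\oplus2^{-m}e_m$ are linearly independent and total, with continuous scalar products. Their Gram--Schmidt orthonormalization identifies $H_z\oplus\ell^2$ with $H$ in such a way that they are norm-continuous in $z$. The $u_i(z)$ are uniform limits of these vectors, so they are continuous, and then so are the $e_m$. The isometries $k_z(s)^{\pm1}\oplus1$ permute this total set of continuous sections, so they form families.

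Put $\rho_z(s)=\beta(v_s(z))(k_z(s)\oplus1)$. Then (i) and (ii) hold, and $\|\rho_z(r)-k_z(r)\oplus1\|\le e^{\delta|r|}-1$ for all $z$ and $r$. For $r$ as in (iii), this gives $\|k_z(r)-1\|\le e^{\delta|r|}-1$ on $B$. The same bound passes to subrepresentations of sums, so it holds on $A$, and (iii) follows.
\end{proof}

\subsection{Marking an action by eigenvalues}

Let $\mathsf c,\mathsf d$ be a basis of $\Fr_2$, and fix the section $h$ for this group. For $\ell\in\LL_{ne}(\Fr_2)$, let $\Sp(\ell)$ be the set of eigenvalues of modulus one of $\mathsf c$ in the cyclic representation of $h(\ell)$. By Lemma \ref{lem:exist} and Proposition \ref{prop:trace}, \emph{every} representation with length function $\ell$ contains this one, as the closed span of the orbit of a harmonic point.

\begin{lemma}[exotic deformations erase eigenvalues]\label{lem:erase}
If $\ell\in\LL_{ne}(\Fr_2)$, $\ell(\mathsf c)>0$ and $0<t<1$, then $\Sp(t\ell)=\emptyset$.
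\end{lemma}

\begin{proof}
Let $F=h(\ell)$ and $l=\ell(\mathsf c)$, and fix $\gamma,\gamma'\in\Fr_2$. Decomposing along the axis of $\mathsf c$ gives $F(\gamma'^{-1}\mathsf c^m\gamma)=Ce^{ml}+O(1)$ as $m\to+\infty$, with $C>0$. Since $t<1$,
\[
F^t(\gamma'^{-1}\mathsf c^m\gamma)=C^te^{mtl}+o(1).
\]
In the cyclic representation of $F^t$, let $O$ be the orthogonal operator induced by $\mathsf c$ on the complement of its axis. Let $v,v'$ be the components of $\gamma o,\gamma'o$ in that complement. The same quantity equals $C'e^{mtl}+o(1)-(O^mv\mid v')$ for some constant $C'$. The last term is bounded, so $C'=C^t$ and $(O^mv\mid v')\to0$. These components are total, so $O^m\to0$ weakly and $O$ has no eigenvalue.
\end{proof}

The next construction first couples an isometry to a bilateral shift, as in the dilation of a contraction, and then adds prescribed rotations. Let $V=\R o\oplus H$ and
\[
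U=\ell^2(\Z;H)\oplus\R e\oplus W,\qquad W=\bigoplus_{j\ge1}W_j,
\]
where $|e|=1$ and the $W_j$ are Euclidean planes. Fix a unit vector $e'\in W$ with non-zero component in every $W_j$. For a sequence $\theta=(\theta_j)$, let $\sigma_\theta\in\Orth(U)$ shift the $m$-th copy of $H$ to the $(m+1)$-th, fix $e$, and rotate $W_j$ by $\theta_j$. Let $P_\varepsilon\in\Orth(V\oplus U)$ act by $(u,u_0)\mapsto(u\cos\varepsilon-u_0\sin\varepsilon,\,u\sin\varepsilon+u_0\cos\varepsilon)$ on the sum of $H\subset V$ and the $0$-th copy of $H$, and trivially on the other summands. For $c,d\in G(V)$ put
\begin{equation}\label{eq:mark}
c_\varepsilon=\beta(\varepsilon e)\,(c\oplus\sigma_\theta)\,P_\varepsilon,\qquad
d_\varepsilon=\beta(\varepsilon e')\,(d\oplus1).
\end{equation}

\begin{lemma}[marking]\label{lem:mark}
Let $0<\varepsilon<1$, and let the $\theta_j\in(0,\pi)$ be distinct. The length function $\ell$ of the action $(\mathsf c,\mathsf d)\mapsto(c_\varepsilon,d_\varepsilon)$ is non-elementary, with $\ell(\mathsf c)>0$ and $\Sp(\ell)=\{e^{\pm i\theta_j}\colon j\ge1\}$.
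\end{lemma}

\begin{proof}
For a point $y$ of the hyperbolic space, define $\varphi(y)$ by $\sinh\varphi(y)=\langle y,e\rangle$. Then $\cosh\dH(o,y)=\langle y,o\rangle\ge\cosh\varphi(y)$, so
\[
\langle\beta(\varepsilon e)y,e\rangle=\cosh(\varepsilon)\langle y,e\rangle+\sinh(\varepsilon)\langle y,o\rangle\ge\sinh(\varphi(y)+\varepsilon).
\]
The two other factors of $c_\varepsilon$ preserve $\varphi$. Hence $\dH(o,c_\varepsilon^mo)\ge m\varepsilon$, and $c_\varepsilon$ is loxodromic.

The operator $c_\varepsilon$ preserves $W$ and $W^\perp$. We claim that it has no eigenvalue of modulus one on $W^\perp$. Suppose that $c_\varepsilon u=\zeta u$ with $|\zeta|=1$, and let $u_m$ be the components of $u$ in $\ell^2(\Z;H)$. Then $\zeta u_{m+1}=u_m$ for $m\ne0$, so all the $u_m$ vanish by square summability. The equation for $u_1$ now shows that the component of $u$ in $H\subset V$ vanishes. Thus $u=po+qe$, and
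\[
p\,c(o)+qe=\zeta\beta(-\varepsilon e)u\in\Span(o,e).
\]
Hence $p=0$ or $c(o)=o$. In both cases $\beta(\varepsilon e)u=\zeta u$, which forces $u=0$. So the eigenvalues of modulus one of $c_\varepsilon$ are the $e^{\pm i\theta_j}$, and $W_j=\ker(c_\varepsilon^2-2\cos(\theta_j)c_\varepsilon+1)$.

The null eigenvectors $\xi^\pm$ of $c_\varepsilon$ lie in $W^\perp$. The components of $d_\varepsilon\xi^\pm$ in $W$ are positive multiples of $e'$. So $d_\varepsilon$ sends both endpoints of the axis of $c_\varepsilon$ off that pair, and the action is non-elementary.

Let $V_0$ be a closed invariant subspace containing a timelike vector $y$. It contains $\xi^+$, which is proportional to $\lim e^{-m\ell(\mathsf c)}c_\varepsilon^my$. So it contains $d_\varepsilon\xi^+$, and is not orthogonal to any $W_j$. The projection onto $V_0$ along its complement for $(\cdot\mid\cdot)$ commutes with $c_\varepsilon$, so it preserves $W_j$. Since $c_\varepsilon$ is irreducible on $W_j$, we get $W_j\subset V_0$ for all $j$. This applies to the cyclic representation of $h(\ell)$.
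\end{proof}

\subsection{Closing a handle}

We now turn approximate solutions of $[a,b]=x$ into exact ones. Implied constants in this subsection are universal.

\begin{lemma}[reducing the defect]\label{lem:step}
Let $a,b,x$ be families in $G(V)$ with $\|a\|,\|b\|\le1.1$ and $\|x[a,b]^{-1}-1\|\le\eta\le1$. There are a Hilbert space $K$, operators $a_K,b_K\in\Orth(K)$, and families $a',b'$ in $G(V\oplus K)$ and $y$ in $\Orth(K)$, such that
\[
a'=a\oplus a_K+O(\eta^{1/2}),\quad b'=b\oplus b_K+O(\eta^{1/2}),\quad(x\oplus y)[a',b']^{-1}=1+O(\eta^{3/2}).
\]
All three error terms vanish at the points $z\in A$ where $x=[a,b]$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the free group on $\mathsf a,\mathsf b$, and let $\rho\colon\Phi\to G(V)$ send them to $a,b$. Let $\sigma$ be the left regular representation on the Hilbert space $K=\ell^2(\Phi;V)$. Put $a_K=\sigma(\mathsf a)$, $b_K=\sigma(\mathsf b)$, $\hat a=a\oplus a_K$ and $\hat b=b\oplus b_K$.

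\smallskip\noindent\emph{\underline{Step 1:} Expanding the commutator.}
For $X\colon V\to K$, put $X^\sharp=JX^*$ and
\[
Z(X)=\begin{pmatrix}0&-X^\sharp\\X&0\end{pmatrix}.
\]
Then $Z(X)^\sharp=-Z(X)$, so $e^{Z(X)}\in G(V\oplus K)$. Conjugation by $\rho(w)\oplus\sigma(w)$ sends $Z(X)$ to $Z(w\cdot X)$, where $w\cdot X=\sigma(w)X\rho(w)^{-1}$.

The elements $p=\mathsf{aba}^{-1}$ and $q=\mathsf{aba}^{-1}\mathsf b^{-1}\mathsf a^{-1}$ form a basis of $\Phi$, being the conjugates of $\mathsf b$ and $\mathsf a^{-1}$ by $\mathsf{ab}$. Given $X_1,X_2$, put $X_3=-p\cdot X_1$, $X_4=-q\cdot X_2$ and $Z_i=Z(X_i)$. For
\[
a'=e^{Z_1}\hat a,\qquad b'=\hat a^{-1}e^{Z_2}\hat a\,\hat b,
\]
direct expansion gives $[a',b']=e^{Z_1}e^{Z_2}e^{Z_3}e^{Z_4}[\hat a,\hat b]$. If $X_i=O(\eta^{1/2})$ and $\sum X_i=0$, then
\begin{equation}\label{eq:BCH}
e^{Z_1}e^{Z_2}e^{Z_3}e^{Z_4}=1+\Omega+O(\eta^{3/2}),\qquad
\Omega=\tfrac12(Z_1Z_2-Z_2Z_1+Z_3Z_4-Z_4Z_3),
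\end{equation}
because $Z_1+Z_2$ commutes with $Z_3+Z_4$. The operator $\Omega$ is block diagonal. Its block $\Omega_K$ on $K$ is skew-adjoint, and its block on $V$ is
\[
\Omega_V=-\tfrac12\big(X_1^\sharp X_2-X_2^\sharp X_1+X_3^\sharp X_4-X_4^\sharp X_3\big).
\]

\smallskip\noindent\emph{\underline{Step 2:} Two flows crossing once.}
Consider the $4$-regular tree with vertex set $\Phi$ and oriented edges $w\to pw$ and $w\to qw$. A flow $f$ is described by its values $f_1(w)$ and $f_2(w)$ on these edges. Writing $(pf_1)(w)=f_1(p^{-1}w)$, it is divergence-free when $f_1-pf_1+f_2-qf_2=0$.

Let $f$ be the unit divergence-free flow which comes from infinity in the branch of $p^{-1}$, runs along $p^{-1}\to1\to p$, and goes to infinity in the branch of $p$, being evenly distributed in both branches. Let $g$ be the analogous flow for $q$. With $|w|$ denoting the length in $p,q$, the values $|f_i(w)|$ and $|g_i(w)|$ are at most $3^{1-|w|}$. The only vertex which touches both supports is $1$. Therefore
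\begin{equation}\label{eq:cross}
f_1g_2-f_2g_1+(pf_1)(qg_2)-(qf_2)(pg_1)=2\cdot\mathbf 1_{\{1\}}.
\end{equation}

For a function $\phi(w)=O(3^{-|w|})$ and a family $E$ of operators on $V$, define $X(\phi,E)\colon V\to K$ by
\[
(X(\phi,E)v)(w)=\phi(w)\,E\,\rho(w)^{-1}v.
\]
We have $\|\rho(w)^{-1}\|\le1.1^{5|w|}$ and $1.1^{10}<3$, so $\sum_w\phi(w)^2\|\rho(w)^{-1}\|^2$ converges geometrically. Hence $X(\phi,E)$ is a family, of norm $O(\|E\|)$. From the definition,
\[
w\cdot X(\phi,E)=X(w\phi,E),\qquad
X(\phi,E)^\sharp X(\phi',E')=\sum_w\phi(w)\phi'(w)\,\rho(w)JE^*E'\rho(w)^{-1}.
\]
Take $X_i=X(f_i,E)+X(g_i,E')$ for $i=1,2$. Both flows are divergence-free, so $X_1+\dots+X_4=0$. In $\Omega_V$ the terms in $E^*E$ and $E'^*E'$ cancel, and \eqref{eq:cross} leaves
\[
\Omega_V=J(E'^*E-E^*E').
\]

\smallskip\noindent\emph{\underline{Step 3:} Choosing $E$ and $E'$.}
Let $D=x[a,b]^{-1}$ and $Y=\frac12(D-D^{-1})$. Then $Y^\sharp=-Y$, $\|Y\|\le\eta$ and $D=1+Y+O(\eta^2)$. The family $\Sigma=JY$ is skew-adjoint. Put
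\[
E=(\Sigma^*\Sigma)^{1/4},\qquad E'=-\tfrac12\lim_{m\to\infty}\Sigma\,(\Sigma^*\Sigma+1/m)^{-1/4}.
\]
The limit is uniform, so these are commuting families of norm at most $\eta^{1/2}$. Moreover $E'^*=-E'$ and $E'E=-\Sigma/2$. Hence $E'^*E-E^*E'=\Sigma$, that is, $\Omega_V=Y$.

Set $y=e^{\Omega_K}[a_K,b_K]$. As $\Omega_K=O(\eta)$, we get
\[
(x\oplus y)[\hat a,\hat b]^{-1}=D\oplus e^{\Omega_K}=1+\Omega+O(\eta^2).
\]
Comparing with \eqref{eq:BCH} proves the last estimate. Where $x=[a,b]$, the operators $Y$, $E$, $E'$ and $X_i$ all vanish.
\end{proof}

\begin{proposition}[closing a handle]\label{prop:handle}
There is $\eta_0>0$ with the following property. Let $a,b,x$ be families in $G(V)$ with $\|a\|,\|b\|\le1.05$ and $\|x[a,b]^{-1}-1\|\le\eta\le\eta_0$. There are a Hilbert space $K$, operators $a_K,b_K\in\Orth(K)$, and families $a',b'$ in $G(V\oplus K)$ and $y$ in $\Orth(K)$, such that
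\[
[a',b']=x\oplus y,\qquad a'=a\oplus a_K+O(\eta^{1/2}),\qquad b'=b\oplus b_K+O(\eta^{1/2}).
\]
Both error terms vanish at the points where $x=[a,b]$.
\end{proposition}

\begin{proof}
Let $C$ bound the constants in Lemma \ref{lem:step}, and choose $\eta_0\le1$ with $2C\eta_0^{1/2}\le0.05$. Starting from $(a_0,b_0,x_0)=(a,b,x)$, apply the lemma repeatedly. This gives families $a_m$, $b_m$ and $x_m=x\oplus y_1\oplus\dots\oplus y_m$ on $V\oplus K_1\oplus\dots\oplus K_m$. By induction, the defect at stage $m$ is at most $4^{-m}\eta$, and the next perturbation has norm at most $2^{-m}C\eta^{1/2}$. In particular the norms of $a_m$ and $b_m$ stay below $1.1$, so the process continues.

Let $K=\bigoplus K_m$, $a_K=\bigoplus a_{K_m}$, $b_K=\bigoplus b_{K_m}$ and $y=\bigoplus y_m$. The families $a_m\oplus\bigoplus_{j>m}a_{K_j}$ converge uniformly to a family $a'$ in $G(V\oplus K)$, within $2C\eta^{1/2}$ of $a\oplus a_K$. Define $b'$ likewise. The identity $[a',b']=x\oplus y$ holds on each finite partial sum, by letting $m\to\infty$, and hence everywhere. Where the initial defect vanishes, all the perturbations vanish.
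\end{proof}

The leftover operator $y$ will be absorbed by an Eilenberg swindle.

\begin{lemma}[swindle]\label{lem:swindle}
For a family $y$ in $\Orth(K)$, there is a Hilbert space $K'$ such that $y\oplus1$ is the commutator of two families in $\Orth(K\oplus K')$.
\end{lemma}

\begin{proof}
On $\ell^2(\Z;K)$, take the operator equal to $y$ on the copies of index $m\ge0$ and to $1$ on the others. Its commutator with the shift is $y$ on the $0$-th copy and $1$ elsewhere.
\end{proof}

\section{Homeomorphism type for free groups and surface groups}

In this section $\Gamma$ is as in Theorem \ref{thm:C}. The set $S$ consists of the given generators, their inverses and $1$.

\subsection{Injective extensions}

\begin{proposition}[injective extension]\label{prop:main}
Let $B$ be a closed subset of a compact metrizable space $A$, let $z\mapsto\ell_z$ be a continuous map $B\to\LL(\Gamma)$, and let $\nu>0$. There are $t_0\in(0,1]$ and a continuous map $z\mapsto\ell'_z$ from $A$ to $\LL(\Gamma)$ such that:
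\begin{enumerate}[label=(\roman*),noitemsep]
\item $\ell'_z=t_0\ell_z$ for $z\in B$;
\item for $z\notin B$, the function $\ell'_z$ is non-elementary and $\size[\ell'_z]<\nu$;
\item the classes $[\ell'_z]$, for $z\notin B$, are pairwise distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Fr$ be the free group on the given generators of $\Gamma$. We fix a small $\delta\in(0,1)$, depending on $\nu$ and $x$. Implied constants depend only on $x$. When $\Gamma$ is free, ignore everything concerning $a,b,x$ and $U'$, and skip Step 3.

\smallskip\noindent\emph{\underline{Step 1:} Extending.}
Choose $t_0$ so that $F_z=h(\ell_z)^{t_0}$ is at most $\cosh\delta$ on $S$ for all $z\in B$. Pull these functions back to $\Fr$ and apply Lemma \ref{lem:extend}. We obtain a family $\rho_z\colon\Fr\to G(V)$ whose generators have norm at most $e^\delta$. The relator $r=x[a,b]^{-1}$ satisfies $\rho_z(r)=1+O(\delta)$ on $A$. On $B$ we have $\rho_z(r)=1$, and the function at $o$ is $F_z$.

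\smallskip\noindent\emph{\underline{Step 2:} Marking.}
Choose a continuous function $\varepsilon\colon A\to[0,\delta]$ vanishing exactly on $B$. Choose disjoint non-degenerate closed intervals $I_j\subset(0,\pi)$ and an embedding $\theta\colon A\to\prod_jI_j$. Let $\Fr_n$ act on $U$ with $c_1$ acting by $\sigma_{\theta(z)}$ and the other $c_i$ trivially. By Lemma \ref{lem:swindle}, after adding a summand $U'$ on which $\Fr_n$ acts trivially, this extends to a family of orthogonal representations $\sigma_z$ of $\Gamma$ on $U\oplus U'$.

Put $V'=V\oplus U\oplus U'$. In $\rho_z\oplus\sigma_z$, replace the images of $c_1$ and $c_2$ by $c_{\varepsilon(z)}\oplus1$ and $d_{\varepsilon(z)}\oplus1$, where we apply \eqref{eq:mark} to $c=\rho_z(c_1)$ and $d=\rho_z(c_2)$. This gives a family $\rho'_z\colon\Fr\to G(V')$, equal to $\rho_z\oplus\sigma_z$ on $B$. Its generators have norm $1+O(\delta)$, and $\rho'_z(r)=1+O(\delta)$.

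\smallskip\noindent\emph{\underline{Step 3:} Restoring the relation.}
For small $\delta$, Proposition \ref{prop:handle} applies to $\rho'_z(a)$, $\rho'_z(b)$ and $\rho'_z(x)$. It gives families $a',b'$ on $V'\oplus K$ with $[a',b']=\rho'_z(x)\oplus y$.

Since $x\neq1$, it generates an infinite cyclic subgroup of $\Fr_n$. Let $x$ act on $K$ by $y$, and induce to $\Fr_n$. This is a family of orthogonal representations of $\Fr_n$ on a space $K\oplus K'$, in which $x$ acts by $y\oplus y'$ for some family $y'$. By Lemma \ref{lem:swindle}, write $y'\oplus1=[a'',b'']$ on a space $K'\oplus K''$.

On $V'\oplus K\oplus K'\oplus K''$, let $\Fr_n$ act by the sum of $\rho'_z$, the induced representation and the trivial one. Let $a$ and $b$ act by $a'\oplus a''$ and $b'\oplus b''$. The relation now holds exactly, so we have a family of representations of $\Gamma$. Its generators have norm $1+O(\delta^{1/2})$. For every $z$ it agrees with $\rho'_z$ on $V'$ in restriction to $\Fr_n$, and for $z\in B$ it does so on all of $\Gamma$.

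\smallskip\noindent\emph{\underline{Step 4:} Reading the parameter.}
Let $\ell'_z$ be the length function of the resulting action of $\Gamma$. It is continuous in $z$ and satisfies (i). Since $N(\ell'_z)$ is at most the largest displacement of $o$ by a generator, we have $N(\ell'_z)<\nu$ if $\delta$ is small.

Let $z\notin B$, and let $\ell''_z$ be the pull-back of $\ell'_z$ under $(\mathsf c,\mathsf d)\mapsto(c_1,c_2)$. It can be computed on the subspace $V\oplus U$, so Lemma \ref{lem:mark} applies. Thus $\ell''_z$ is non-elementary, hence so is $\ell'_z$, and
\[
\ell''_z(\mathsf c)>0,\qquad\Sp(\ell''_z)=\{e^{\pm i\theta_j(z)}\colon j\ge1\}.
\]
By Lemma \ref{lem:erase}, $\ell'_z$ is not of the form $t\ell$ with $t<1$ and $\ell\in\LL(\Gamma)$. Therefore $\size[\ell'_z]=N(\ell'_z)<\nu$, which proves (ii).

For the same reason, if $z,z'\notin B$ and $[\ell'_z]=[\ell'_{z'}]$, then $\ell'_z=\ell'_{z'}$. The two sets of eigenvalues then agree. As the intervals $I_j$ are disjoint, $\theta(z)=\theta(z')$, and so $z=z'$.
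\end{proof}

\subsection{Recognition of \texorpdfstring{$Q^\infty$}{Q-infinity}}

\begin{theorem}[Sakai's criterion \cite{Sakai}]\label{thm:sakai}
Let $X$ be the direct limit of an increasing sequence of compact metrizable spaces. Then $X$ is homeomorphic to $Q^\infty$ if and only if, for every compact metrizable $A$ and closed $B\subset A$, every embedding $B\to X$ extends to an embedding $A\to X$.
\end{theorem}

The proof is a back-and-forth construction. It can be started from any pair of points, so $Q^\infty$ is homogeneous.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be $\Proj\LL(\Gamma)$ or $\Proj\CC_{ne}(\Gamma)$. By Theorem \ref{thm:B}, it is a direct limit as in Theorem \ref{thm:sakai}. Let $B\subset A$ be as in that theorem, and let $f\colon B\to X$ be an embedding. Its image lies in some $X_m$. Since $L_m\to X_m$ is a homeomorphism, $f$ lifts to a continuous map $z\mapsto\ell_z\in L_m$.

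Apply Proposition \ref{prop:main} with $\nu=2^{-m}$. The continuous map $z\mapsto[\ell'_z]$ extends $f$. It sends $A\setminus B$ injectively into $\Proj\CC_{ne}(\Gamma)\setminus X_m$, which is contained in $X$ and disjoint from $f(B)$. It is thus a continuous injection from a compact space to the Hausdorff space $X$, hence an embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The space $Q^\infty$ is homogeneous, and it is contractible by scalar multiplication. Given a map from a sphere $B$ to $\CC_{ne}(\Gamma)=\LL_{ne}(\Gamma)$, multiplication by $t\in[t_0,1]$ deforms it to the map $t_0\ell_z$. Proposition \ref{prop:main} extends the latter over the ball $A$, with values in $\LL_{ne}(\Gamma)$. This proves (1).

Each $Q^m$ has empty interior in $Q^\infty$, so no point has a compact neighbourhood. If a point had a decreasing countable basis $(\mathcal U_m)$, then points of $\mathcal U_m\setminus Q^m$ would form a convergent sequence contained in no $Q^k$, which is impossible. The projective space of $\R^\Gamma$ is first countable, so it contains no copy of a non-empty open subset of $Q^\infty$. This proves (2).

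Finally, let $\varpi\colon\Gamma'\to\Fr_2$ be onto, with $\Gamma'$ finitely generated. If $\ell\in\LL(\Gamma')$ is constant on the fibres of $\varpi$, then so is $h(\ell)$ by \eqref{eq:inverse}, and $\ell$ comes from $\LL(\Fr_2)$. Hence pulling back identifies $\LL_{ne}(\Fr_2)$ with a closed subset of $\LL_{ne}(\Gamma')$ which is saturated for proportionality. Its image in $\Proj\CC_{ne}(\Gamma')$ is a closed copy of $\Proj\CC_{ne}(\Fr_2)\cong Q^\infty$.
\end{proof}

\end{document}
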